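\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand\A{\mathrm{A}} \newcommand\Sy{\mathrm{S}} \newcommand\M{\mathrm{M}}
\newcommand\ZZ{\mathrm{C}} \newcommand\Q{\mathrm{Q}} \newcommand\K{\mathsf{K}}
\newcommand\Alt{\mathrm{Alt}} \newcommand\Sym{\mathrm{Sym}} \newcommand\Aut{\mathrm{Aut}}
\newcommand\Out{\mathrm{Out}} \newcommand\Soc{\mathrm{Soc}} \newcommand\Cos{\mathrm{Cos}}
\newcommand\GL{\mathrm{GL}} \newcommand\SL{\mathrm{SL}} \newcommand\AGL{\mathrm{AGL}}
\newcommand\PSL{\mathrm{PSL}} \newcommand\PGL{\mathrm{PGL}}
\newcommand\GaL{\mathrm{\Gamma L}} \newcommand\PGaL{\mathrm{P\Gamma L}}
\newcommand\Cen{\mathbf{C}} \newcommand\Z{\mathbf{Z}} \newcommand\bbF{\mathbb{F}}
\newcommand\calF{\mathcal{F}} \newcommand\ov{\overline}
\newcommand\Ga{\Gamma} \newcommand\Ome{\Omega}
\def\a{\alpha} \def\b{\beta} \def\s{\sigma} \def\l{\langle} \def\r{\rangle}

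\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}

\begin{document}

\title[Nonnormal alternating Cayley graphs]
{Nonnormal 2-arc-transitive Cayley graphs on alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Ga$ be a connected $2$-arc-transitive Cayley graph on $\A_n$ that is neither normal nor complete. We prove that the normal closure of $\A_n$ in $\Aut(\Ga)$ is $\A_{n+1}$ or $\A_{n+2}$. This removes the three cases that a theorem of Pan, Xia and Yin describes only through a quotient graph, and shows that the integers $n$ admitting such a graph have density zero. The graphs with normal closure $\A_{n+2}$ are completely classified in terms of near-fields. For all sufficiently large valencies, we also determine which amalgams of stabilizers belong to an $(\A_{n+1},2)$-arc-transitive Cayley graph on $\A_n$: the only obstructions are three parity conditions.
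\end{abstract}

\maketitle

\section{Introduction}

Groups and graphs are finite unless we say otherwise, and graphs are simple and undirected. An \emph{$s$-arc} is a walk of length $s$ that never returns along the edge it has just used. A graph $\Ga$ is \emph{$(G,s)$-arc-transitive} if the subgroup $G$ of $\Aut(\Ga)$ is transitive on the vertices and on the $s$-arcs. It is a \emph{Cayley graph on $H$} if $H$ is a subgroup of $\Aut(\Ga)$ acting regularly on the vertices, and this Cayley graph is \emph{normal} if $H\unlhd\Aut(\Ga)$.

Fang, Praeger and Wang \cite{FPW} described the possible automorphism groups of Cayley graphs on nonabelian simple groups. In the arc-transitive case sharper results are known under restrictions on the valency: see Xu, Fang, Wang and Xu \cite{XFWX} for valency $3$, Du and Feng \cite{DF} for valency $4$, Du, Feng and Zhou \cite{DFZ} for valency $5$, and Yin, Feng, Zhou and Chen \cite{YFZC} for prime valency and solvable stabilizer. Nearly all the nonnormal graphs in these papers are Cayley graphs on alternating groups.

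Pan, Xia and Yin \cite{PXY} therefore studied connected $(G,2)$-arc-transitive Cayley graphs on $H\cong\A_n$ of arbitrary valency. If $H$ is not normal in $G$, their main theorem says that the graph is complete, or $\Soc(G)=\A_{n+1}$, or $G$ has a normal subgroup $\A_{n+2}$, or else the graph is a proper normal cover of a graph of one of three kinds, labelled (d.1)--(d.3). The covers are not determined there. They also found one family of examples with $\A_{n+2}$. The recent work of Deng, Li and Yu \cite{DLY} on proper direct powers of simple groups likewise treats the non-quasiprimitive case through quotients. (An early version of \cite{LWX} contained a characterization of $s$-arc-transitive Cayley graphs on arbitrary simple groups. That part is absent from the final version; we do not use it and have not compared it with Theorem~\ref{th:1}.)

This leaves three questions.

\vskip0.1in
{\noindent\bf Problem A.} What are the graphs in cases (d.1)--(d.3)? Which graphs occur with $\A_{n+2}$? Which stabilizers occur with $\A_{n+1}$?
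\vskip0.1in

Our first theorem shows that no cover case is needed.

\begin{theorem}\label{th:1}
Let $\Ga$ be a connected $(G,2)$-arc-transitive Cayley graph on $H\cong\A_n$, where $n\ge5$ and $H$ is a nonnormal subgroup of $G$. Let $N$ be the normal closure of $H$ in $G$, and let $\a$ be a vertex. Then $N$ is simple and arc-transitive, and one of the following holds:
\begin{enumerate}[\rm (a)]
\item $N\cong\A_{n+1}$, the group $N_\a$ is regular on the $n+1$ points, and $G_\a$ embeds in the holomorph of $N_\a$;
\item $N\cong\A_{n+2}$, and $\Ga$ is a graph $\Ga(F,\s)$ of Construction~$\ref{Con}$ with $|F|=n+2$;
\item $\Ga=\K_m$ with $m=n!/2$, and either $N=\A_m$ or $(n,G)=(5,\PGL_2(59))$.
\end{enumerate}
In cases {\rm(a)} and {\rm(b)}, $N$ is normal in $\Aut(\Ga)$.
\end{theorem}

\begin{corollary}\label{Cor1}
For all $n$ outside a set of natural density zero, every connected non-complete $2$-arc-transitive Cayley graph on $\A_n$ is normal.
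\end{corollary}

We turn to case (b). A \emph{near-field} is an abelian group $(F,+)$ with a multiplication such that $F^\times=F\setminus\{0\}$ is a group, $0a=a0=0$ and $(x+y)a=xa+ya$. The maps $x\mapsto xa+b$ with $a\in F^\times$ and $b\in F$ form a sharply $2$-transitive group $K(F)$. Every sharply $2$-transitive group has this form, and all near-fields were determined by Zassenhaus; see \cite[Chapter~XII, \S9]{HB}.

\begin{construction}\label{Con}
Let $F$ be a near-field with $|F|\ge7$, and let $\s$ be an automorphism of order $2$ of the group $F^\times$, extended to $F$ by $0^\s=0$. Call $(F,\s)$ \emph{admissible} if
\begin{enumerate}[\rm (1)]
\item the Sylow $2$-subgroups of $F^\times$ are trivial or noncyclic;
\item $|F^\times|\equiv|\Cen_{F^\times}(\s)|\pmod4$;
\item $\s$ is not additive.
\end{enumerate}
For such a pair, let $\Ga(F,\s)$ be the coset graph $\Cos(\Alt(F),K(F),\s)$.
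\end{construction}

\begin{theorem}\label{th:2}
\begin{enumerate}[\rm (a)]
\item If $(F,\s)$ is admissible and $q=|F|$, then $\Ga(F,\s)$ is a connected $(\A_q,2)$-arc-transitive Cayley graph on $\A_{q-2}$ of valency $q$. Its automorphism group is $\Alt(F){:}\Cen_{\Aut(F)}(\s)$, and it is not $3$-arc-transitive.
\item $\Ga(F,\s)\cong\Ga(F',\s')$ if and only if some near-field isomorphism $F\to F'$ carries $\s$ to $\s'$.
\item Case {\rm(b)} of Theorem~$\ref{th:1}$ occurs for $n$ if and only if $n+2$ is $5^2$, or $29^2$, or $r^2$ for a prime power $r\equiv3\pmod4$, or $2^d$ with $d\ge8$ and $2^d-1$ composite.
\end{enumerate}
\end{theorem}

The family in \cite{PXY} supplies one graph for each $r^2$ in part (c), and none for the other values.

To describe case (a), define a \emph{$2$-transitive amalgam of valency $k\ge3$} to be a triple $(K,E,C)$ of groups such that $C=K\cap E$, $|K:C|=k$, $|E:C|=2$, the action of $K$ on the cosets of $C$ is $2$-transitive, and no nontrivial subgroup of $C$ is normal in both $K$ and $E$. A connected $(G,2)$-arc-transitive graph of valency $k$ has such an amalgam, namely $(G_\a,G_{\{\a,\b\}},G_{\a\b})$ for an edge $\{\a,\b\}$.

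\begin{theorem}\label{th:3}
There is a constant $k_0$ with the following property. Let $(K,E,C)$ be a $2$-transitive amalgam of valency $k\ge k_0$, and let $m=|K|$. Then $(K,E,C)$ is the amalgam of a connected $(\A_m,2)$-arc-transitive Cayley graph on a subgroup $\A_{m-1}$ of $\A_m$ if and only if
\begin{enumerate}[\rm (i)]
\item the Sylow $2$-subgroups of $K$ are noncyclic;
\item if $k\equiv2\pmod4$, then the Sylow $2$-subgroups of $E$ are noncyclic;
\item if $k$ is odd, then $E\setminus C$ contains an involution $t$ such that $4$ divides $|\Cen_C(t)|$.
\end{enumerate}
When these conditions hold, there are at least $m^{k/5}$ pairwise nonisomorphic such graphs.
\end{theorem}

\begin{corollary}\label{Cor2}
Every connected $3$-arc-transitive Cayley graph $\Ga$ on $\A_n$, $n\ge5$, satisfies Theorem~$\ref{th:1}${\rm(a)} with $G=\Aut(\Ga)$. For each $s\in\{2,3,4,5,7\}$, there are infinitely many $n$ such that some connected Cayley graph on $\A_n$ is $(\A_{n+1},s)$-arc-transitive but not $(\A_{n+1},s+1)$-arc-transitive.
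\end{corollary}

Some lower bound on $k$ is needed in Theorem~\ref{th:3}: the amalgams with $k=4$ and $K=\A_4$ satisfy (i)--(iii), but there is no corresponding graph by \cite{DF}. We do not decide existence for the finitely many amalgams of valency below $k_0$, nor for those graphs in Theorem~\ref{th:1}(a) on which $N$ itself is not $2$-arc-transitive.

The proof of Theorem~\ref{th:1} starts from the quasiprimitive case settled in \cite{PXY}, and uses chief factors and Schur multipliers in the manner of \cite{DFZ,PXY}. Theorem~\ref{th:3} uses the action of the vertex stabilizer on the cosets of the regular subgroup, which is the dual action of Li \cite{Li96}. We glue regular representations of $K$ and $E$ along $C$, as in Neumann's permutational products \cite{Neumann}, and choose the gluing at random, in the spirit of \cite{Dixon,LS}. The results we quote depend on the classification of finite simple groups, and Proposition~\ref{Quasi} also on computations in \cite{PXY}. No further computation is used.

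Section~\ref{sec2} collects the quoted results, and Section~\ref{sec3} shows that $N$ is simple. Theorems~\ref{th:1}, \ref{th:2} and~\ref{th:3} are proved in Sections~\ref{sec4}, \ref{sec5} and~\ref{sec6}, respectively.

\section{Preliminaries}\label{sec2}

Logarithms are to base $2$, and $n_p$ is the $p$-part of an integer $n$. We write $\Ga(\a)$ for the neighborhood of a vertex $\a$, $G_\a^{[1]}$ for the kernel of $G_\a$ on $\Ga(\a)$, and $G_{\a\b}^{[1]}=G_\a^{[1]}\cap G_\b^{[1]}$ for an edge $\{\a,\b\}$.

\subsection{$2$-arc-transitive graphs}

For $M\unlhd G$, let $\Ga_M$ be the quotient graph on the set of $M$-orbits.

\begin{theorem}[{\cite[Theorem~4.1]{Praeger}}]\label{Praeger}
Let $\Ga$ be connected and $(G,2)$-arc-transitive, and let $M\unlhd G$ have at least three orbits on the vertices. Then $M$ is semiregular, $\Ga_M$ is $(G/M,2)$-arc-transitive of the same valency as $\Ga$, and $G_\a$ maps isomorphically onto the stabilizer in $G/M$ of the orbit $\a^M$.
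\end{theorem}

The next result is due to Weiss and Trofimov. The order bound is read off from their lists of stabilizers; see \cite{Weiss,TW,Trofimov}.

\begin{theorem}\label{TWthm}
Let $\Ga$ be a connected, possibly infinite, $(G,2)$-arc-transitive graph of valency $k\ge3$ with $G_\a$ finite. Then either $G_{\a\b}^{[1]}=1$, or $G_\a^{\Ga(\a)}$ has a normal subgroup $\PSL_d(q)$ acting naturally on $k=(q^d-1)/(q-1)$ points and $|G_{\a\b}^{[1]}|\le q^{cd^2}$, where $c$ is an absolute constant.
\end{theorem}

The group $G_\a^{[1]}/G_{\a\b}^{[1]}$ is isomorphic to a normal subgroup of $G_{\a\b}^{\Ga(\a)}$, so $|G_\a|$ is bounded in terms of $k$. By the list of $2$-transitive groups, one of degree $k$ that does not contain $\A_k$ has order $k^{O(\log k)}$. Hence
\begin{equation}\label{Eq1}
\log|G_\a|=O(\log^2k)\quad\text{unless }G_\a^{\Ga(\a)}\ge\A_k.
\end{equation}
These facts apply to every $2$-transitive amalgam, since $K*_CE$ acts faithfully on the $k$-regular tree with amalgam $(K,E,C)$.

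We also use two standard consequences of connectivity. Let $N$ be a vertex-transitive normal subgroup of a $2$-arc-transitive group $G$, with $N_\a\ne1$. Then $N_\a^{\Ga(\a)}\ne1$, so that $N$ is arc-transitive. If $N_\a^{\Ga(\a)}$ is regular, then $N_{\a\b}=1$.

\subsection{Coset graphs}

Let $K$ be a core-free subgroup of $N$, and let $g\in N\setminus K$ with $g^2\in K$. The graph $\Cos(N,K,g)$ has the right cosets of $K$ as vertices, with $Kx$ adjacent to $Ky$ when $yx^{-1}\in KgK$. It is $N$-arc-transitive, and it is connected exactly when $N=\l K,g\r$. The action of $K$ on the neighbors of the vertex $K$ is its action on the cosets of $K\cap K^g$. Conversely, an $N$-arc-transitive graph is isomorphic to $\Cos(N,N_\a,g)$ for any $g\in N$ interchanging $\a$ and a neighbor of $\a$.

\subsection{Quasiprimitive groups with a transitive alternating group}

A permutation group is \emph{quasiprimitive} if it has no intransitive normal subgroup other than $1$. We need the following part of \cite[Proposition~3.1]{PXY}.

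\begin{proposition}\label{Quasi}
Let $\Sigma$ be a connected $(X,2)$-arc-transitive graph with a vertex $v$. Suppose that $X$ is quasiprimitive on the vertices and has a vertex-transitive subgroup $Y\cong\A_n$, $n\ge5$. Then $X$ is almost simple, and its socle $L$ satisfies one of the following:
\begin{enumerate}[\rm (a)]
\item $L=Y$;
\item $L\cong\A_{n+1}$ or $\A_{n+2}$;
\item $\Sigma=\K_m$, $L=\A_m$ and $L_v=\A_{m-1}$, with $m>n$;
\item $n=5$, $\Sigma=\K_{p+1}$, $X=\PGL_2(p)$ and $X_v=\AGL_1(p)$, with $p\in\{11,19,29,59\}$;
\item $n=5$, $\Sigma=\K_{12}$, $X=\M_{12}$ and $X_v=\M_{11}$.
\end{enumerate}
\end{proposition}

\subsection{Some results on permutation groups}

The first lemma follows by counting cycles.

\begin{lemma}\label{Parity}
A semiregular permutation group contains an odd permutation if and only if it has an odd number of orbits and its Sylow $2$-subgroups are nontrivial and cyclic.
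\end{lemma}

\begin{theorem}\label{Regular}
Let $X$ be an almost simple primitive group of degree $m$ that does not contain $\A_m$, and let $R$ be a regular subgroup of $X$.
\begin{enumerate}[\rm (a)]
\item {\rm(\cite[Theorem~1.1]{Li03})} If $R$ is abelian, then $R$ is cyclic or $m=12$.
\item {\rm(\cite[Theorem~1.1]{LPS})} If $m$ is sufficiently large, then one of the following holds: $m$ is odd; $R$ is solvable and $X\le\PGaL_d(q)$ acts on points or hyperplanes; or, for a prime $p$, $X$ lies in $\Sy_p$, $\Sy_{p+1}$ or $\Sy_{p^2+1}$ acting on the cosets of $\AGL_1(p)$, $\PGL_2(p)$ or $\PGaL_2(p^2)$, respectively.
\end{enumerate}
\end{theorem}

Both parts of the next lemma go back to Bochert.

\begin{lemma}\label{Bochert}
Let $D\le\Sy_k$.
\begin{enumerate}[\rm (a)]
\item If $D$ is $2$-transitive and does not contain $\A_k$, then every nonidentity element of $D$ moves at least $(k-2\sqrt k)/3$ points.
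\item If $D$ contains no $3$-cycle, then $|\Sy_k:D|\ge\lceil k/2\rceil!$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is \cite[Theorem~15.1]{Wielandt}. For (b), it suffices to show that a smallest base $\Delta$ of $D$ has size at most $k/2$. If not, the complement of $\Delta$ is not a base, so some $x\ne1$ in $D$ has support in $\Delta$. Let $\delta$ be moved by $x$. Some $y\in D$ moves $\delta$ and fixes $\Delta\setminus\{\delta\}$ pointwise. The supports of $x$ and $y$ meet only in $\delta$, so $[x,y]$ is a $3$-cycle.
\end{proof}

\section{The normal closure}\label{sec3}

In this section and the next, $\Ga$, $G$, $H$, $N$ and $\a$ are as in Theorem~\ref{th:1}. Put $K=N_\a$. Then $N$ is perfect, $N=HK$, $H\cap K=1$ and $1\ne K\unlhd G_\a$. Thus $N$ is arc-transitive. Fix $\b\in\Ga(\a)$ and $g\in N$ interchanging $\a$ and $\b$, so that $N=\l K,g\r$.

Let $M$ be a maximal intransitive normal subgroup of $G$, possibly trivial, and use bars for images in $G/M$. As $H$ has no subgroup of index $2$, the group $M$ has at least three orbits. By Theorem~\ref{Praeger}, $|M|$ is a proper divisor of $|H|$, and Proposition~\ref{Quasi} applies to $(\Sigma,X,Y)=(\Ga_M,\ov G,\ov H)$ with $v=\a^M$. The socle $L$ of $\ov G$ contains $\ov H$, so $\ov N=L$. Put $P=N\cap M$. Then
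\[
N/P\cong L,\qquad H\cap P=K\cap P=1,\qquad K\cong\ov K\unlhd\ov G_v.
\]

\begin{lemma}\label{Chief}
Let $W$ be a chief factor of $G$ below $P$ that is not centralized by $N$. Then $W$ is a $2$-group, $n\ge8$ and $|W|>n$.
\end{lemma}

\begin{proof}
The normal subgroup $\Cen_G(W)$ does not contain $H$, so $H$ acts faithfully on $W$. Note that $|W|$ properly divides $|H|$ and that $|H|_2\le2^{n-2}$.

Suppose that $W=T^\ell$ with $T$ nonabelian simple. Then $4^\ell\le2^{n-2}$, so $\ell<n$ and $H$ normalizes each factor. Hence $H$ embeds in $\Aut(T)$, and so in $T$ because $\Out(T)$ is solvable. This contradicts $|W|<|H|$.

Thus $W=\ZZ_r^e$ for a prime $r$, and $H\le\GL_e(r)$. Clearly $e\ge2$, and $H$ does not embed in $\GL_2(2)$, $\GL_2(3)$ or $\GL_3(2)$. If $n\le8$, then $r^e$ divides $|\A_8|=2^6\cdot3^2\cdot5\cdot7$, which forces $r=2$, $e\ge4$ and $n=8$. If $n\ge9$, then $e\ge n-2$ by \cite[Proposition~5.3.7]{KL}, and $(n!)_r<r^{n/(r-1)}$ gives $r=2$.
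\end{proof}

\begin{lemma}\label{Central}
$P=\Z(N)$.
\end{lemma}

\begin{proof}
The hypercenter of a perfect group equals its center. It therefore suffices to show that $N$ centralizes every chief factor of $G$ below $P$. Suppose that $W$ is one that it does not centralize. By Lemma~\ref{Chief} and Proposition~\ref{Quasi}, $L\cong\A_j$ with $j\ge n\ge8$.

By Lemma~\ref{Chief}, $P$ is solvable and all its chief factors of odd order are central. So $P$ has a normal $r$-complement for each odd prime $r$, and hence a normal Sylow $2$-subgroup $Q$. By the same lemma, $P/Q$ is hypercentral in the perfect group $N/Q$, and thus central. The Schur multiplier of $L$ has order $2$, so $P=Q$.

Now $P$ is a normal $2$-subgroup of $G$, so it centralizes $W$, and $L$ acts faithfully on $W$. If $j>n$, then \cite[Proposition~5.3.7]{KL} gives $|W|\ge2^{j-2}>|H|_2$, which is impossible. Hence $N=P{:}H$, and $K$ is a $2$-group of order $|P|\ge|W|>n$.

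A nontrivial normal $2$-subgroup of a $2$-transitive group is regular. Thus $K^{\Ga(\a)}$ is regular and $K_\b=1$. It follows that $G_{\a\b}$ permutes the nonidentity elements of $K$ transitively by conjugation. Since $\ov G\le\Sy_n$, all nonidentity elements of $\ov K$ fix the same number $f<n$ of the $n$ points. By the orbit-counting lemma, $|K|$ divides $n+(|K|-1)f$, and so divides $n-f$. This contradicts $|K|>n$.
\end{proof}

\begin{lemma}\label{Simple}
$P=1$. Moreover, either $N\cong\A_{n+1}$ or $\A_{n+2}$, or part {\rm(c)} of Theorem~$\ref{th:1}$ holds.
\end{lemma}

\begin{proof}
By Lemma~\ref{Central}, $|P|$ divides the order of the Schur multiplier of $L$. We go through the cases of Proposition~\ref{Quasi}.

In case (a), $N=P\times H$ is perfect, so $N=H$, contrary to our hypothesis. In case (e), $\ov K=\M_{11}$ and $|P|=|H||K|/|L|=5$, whereas the multiplier of $\M_{12}$ has order $2$.

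In case (d), $P=1$ because $\SL_2(p)$ has no subgroup $\A_5$. The group $G_{\a\b}$ maps isomorphically onto a two-point stabilizer $\ZZ_{p-1}$ of $\PGL_2(p)$, and $\ov g$ inverts this group. Since $[G_{\a\b},g]\le N\cap G_{\a\b}=K_\b$, we get $|K|\ge p(p-1)/2$. Therefore $60=|N:K|\le p+1$. Thus $p=59$ and $M=1$, as in Theorem~\ref{th:1}(c).

In cases (b) and (c), write $L=\A_j$. We claim that $\ov H$ or $\ov K$ contains a product of two disjoint transpositions. In case (c) this holds because $\ov K=\A_{m-1}$. In case (b) with $j\ge8$, the group $\ov H$ is a natural subgroup $\A_n$. If $j\le7$, every involution of $L$ has the required form. This proves the claim. Such a product lifts only to elements of order $4$ in $2.\A_j$, while $H\cap P=K\cap P=1$. Hence $|P|$ is odd.

If $P\ne1$, then $N=3.\A_6$ or $3.\A_7$. Its Sylow $3$-subgroups are nonabelian of order $27$ with center $P$, so every subgroup of order $9$ contains $P$. Then $27=|H|_3|K|_3\le9$, a contradiction. So $P=1$. Finally, in case (c) the graph $\Ga$ has $|N:K|=m$ vertices, so that $M=1$ and Theorem~\ref{th:1}(c) holds.
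\end{proof}

\section{Proof of Theorem~\ref{th:1}}\label{sec4}

\begin{lemma}
If $N\cong\A_{n+1}$, then part {\rm(a)} of Theorem~$\ref{th:1}$ holds.
\end{lemma}

\begin{proof}
The group $N$ acts as $\A_{n+1}$ on the cosets of $H$, and $K$ is regular on them. In particular $n+1\ne6$, by Lemma~\ref{Parity}. As $N$ is vertex-transitive, $\Cen_G(N)$ is semiregular. So $G_\a$ embeds in the normalizer of $K$ in $\Aut(N)=\Sy_{n+1}$, which is the holomorph of $K$.
\end{proof}

\begin{lemma}\label{Nearfield}
If $N\cong\A_{n+2}$, then part {\rm(b)} of Theorem~$\ref{th:1}$ holds, and each point stabilizer of $K$ on the $n+2$ points fixes a neighbor of $\a$.
\end{lemma}

\begin{proof}
As $\A_7$ has no subgroup of order $42$, we have $n\ge6$. Thus $H$ is the pointwise stabilizer of two points, and $K$ is sharply $2$-transitive. Write $N=\Alt(F)$ and $K=K(F)=V{:}R$, where $V$ is the group of translations and $R\cong F^\times$ is the stabilizer of $0$. Then $V$ is a Sylow $p$-subgroup of $K$ for some prime $p$, it is minimal normal in $K$, and it is normal in $G_\a$.

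If $V$ fixed $\b$, it would be the unique Sylow $p$-subgroup of $N_{\a\b}$, and so normal in $\l K,g\r=N$. Hence $V$ acts nontrivially on $\Ga(\a)$, and therefore regularly. So $K_\b$ is a complement to $V$ in $K$. By the Schur--Zassenhaus theorem we may choose $\b$ with $K_\b=R$.

Now $g$ normalizes $R$, and so fixes $0$. Multiplying $g$ by an element of $R$, we may assume that it also fixes $1$. Then $g$ acts on $F^\times$ as a group automorphism $\s$. Since $g^2\in R$ fixes $1$, the order of $\s$ is $2$. Conditions (1) and (2) of Construction~\ref{Con} say that $R$ and $\s$ lie in $\Alt(F)$. Condition (3) holds since $\s$ does not normalize $V$. Thus $\Ga\cong\Ga(F,\s)$.
\end{proof}

To finish the proof of Theorem~\ref{th:1}, assume that (a) or (b) holds. Then $\Ga$ has valency at most $n+2$ and is not complete. Applying what we have proved to $\Aut(\Ga)$, we see that the normal closure $N^*$ of $H$ in $\Aut(\Ga)$ is $\A_{n+1}$ or $\A_{n+2}$. If $N<N^*$, then $N$ is a point stabilizer in $N^*\cong\A_{n+2}$. By Lemma~\ref{Nearfield}, $N_\a$ then fixes a neighbor of $\a$, although $N$ is arc-transitive. Hence $N=N^*$. \qed

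\begin{proof}[Proof of Corollary~$\ref{Cor1}$]
Prime powers have density zero, so we need only consider $m=n+1=|K|$ in case (a). The order of $\Soc(G_\a^{\Ga(\a)})$ divides $m$. Let $k$ be the valency, and fix $k_1\ge5$. By Theorem~\ref{TWthm}, finitely many $m$ arise with $k\le k_1$.

If $k>k_1$ and this socle is not of prime order, then $m$ has a divisor greater than $k_1$ that is a proper prime power or the order of a nonabelian simple group. The reciprocals of all such numbers have a convergent sum. So the upper density of these $m$ tends to $0$ as $k_1\to\infty$.

Otherwise $k=p$ is prime and $G_\a^{\Ga(\a)}=\AGL_1(p)$. By Theorem~\ref{TWthm}, $m=pr$ with $r\mid(p-1)^2$. Let $r'\ge\sqrt r$ be the least positive integer whose square is divisible by $r$. Then $p\equiv1\pmod{r'}$. For each $r$ there are thus at most $\min\{\pi(x),x/r^{3/2}\}$ such $m\le x$, where $\pi(x)$ counts the primes up to $x$. The sum of these bounds over $r$ is $o(x)$.
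\end{proof}

\section{Proof of Theorem~\ref{th:2}}\label{sec5}

For an admissible pair $(F,\s)$, write $q=|F|=p^d$ with $p$ prime, $N=\Alt(F)$ and $K=K(F)=V{:}R$ as in Lemma~\ref{Nearfield}.

\begin{lemma}\label{Generate}
$\l K,\s\r=N$.
\end{lemma}

\begin{proof}
By (1), (2) and Lemma~\ref{Parity}, the $2$-transitive group $Y=\l K,\s\r$ lies in $N$. Condition (1) also gives $d\ge2$. If $Y$ is almost simple, then Theorem~\ref{Regular}(a), applied to $V$, shows that $Y=N$.

Otherwise $Y$ is affine, with socle $V'$ say. The stabilizer $U$ of $0$ in $VV'$ is a $p$-group normalized by $R$. The group $UR\le\GL(V')$ is transitive on nonzero vectors, so its normal $p$-subgroup $U$ is trivial. Hence $V'=V$, and $\s$ is additive, contrary to (3).
\end{proof}

\begin{proof}[Proof of parts {\rm(a)} and {\rm(b)}]
The element $\s$ normalizes the maximal subgroup $R$ of $K$. It does not normalize $K$, by Lemma~\ref{Generate}, so $K\cap K^\s=R$. Thus $\Ga=\Ga(F,\s)$ is connected and $(N,2)$-arc-transitive of valency $q$. The stabilizer in $N$ of $0$ and $1$ is regular on the vertices. By Theorem~\ref{th:1}, $N\unlhd\Aut(\Ga)$.

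Let $\a=K$ and $\b=K\s$. An automorphism of $\Ga$ fixing $\a$ and $\b$ is determined by its action on $N$, which is conjugation by some $f\in\Sym(F)$. This $f$ normalizes $K$, $R$ and the set $R\s$ of elements of $N$ reversing $(\a,\b)$. It therefore fixes $0$, and after multiplication by an element of $R$ it fixes $1$. Since $f$ normalizes $V$ and $R$, it is then an automorphism of the near-field $F$. Also $\s^f=\s$, because $\s$ is the only element of $R\s$ fixing $1$. Conversely, each $f\in\Cen_{\Aut(F)}(\s)$ induces the automorphism $Kx\mapsto Kx^f$ of $\Ga$. Hence $\Aut(\Ga)=N{:}\Cen_{\Aut(F)}(\s)$.

Identify $\Ga(\a)$ with $F$ so that $\b$ corresponds to $0$, and let $\gamma$ correspond to $1$. The stabilizer of the $2$-arc $(\gamma,\a,\b)$ is $\Cen_{\Aut(F)}(\s)$. It fixes $\gamma^\s\in\Ga(\b)\setminus\{\a\}$, so $\Ga$ is not $3$-arc-transitive.

Since $|\Aut(\Ga):N|<|N|$, no other normal subgroup of $\Aut(\Ga)$ is isomorphic to $N$. An isomorphism $\Ga(F,\s)\to\Ga(F',\s')$ thus carries $\Alt(F)$ to $\Alt(F')$, and we may assume that it matches the two base arcs. The argument above then yields a near-field isomorphism carrying $\s$ to $\s'$. The converse is clear.
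\end{proof}

For part (c), we determine the orders $q$ of admissible pairs. Recall that $F^\times$ is a Frobenius complement, so its Sylow subgroups are cyclic or generalized quaternion.

\begin{lemma}
There is an admissible pair of odd order $q$ if and only if $q\in\{5^2,29^2\}$ or $q=r^2$ for a prime power $r\equiv3\pmod4$.
\end{lemma}

\begin{proof}
For odd $q$, condition (1) says that $F^\times$ has a subgroup $\l i,j\r\cong\Q_8$. We first show that a suitable $\s$ then exists. Left multiplications by $i$ and $j$ commute with the irreducible group $R$, but not with each other. By Schur's lemma and Wedderburn's theorem, they are not both additive. Say that $x\mapsto ix$ is not, and let $\s\colon x\mapsto ixi^{-1}$. Then $\s$ is not additive. It has order $2$, as $i^2$ is the only involution of $F^\times$. Both $|F^\times|$ and $|\Cen_{F^\times}(i)|$ are divisible by $4$. So $(F,\s)$ is admissible.

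By Zassenhaus' classification, either $R\le\GaL_1(q)$, or $q=r^2$ with $r\in\{5,7,11,23,29,59\}$. In the first case, $\Q_8$ meets $\GL_1(q)$ in a cyclic group of order $4$. This group is inverted by the field automorphism $x\mapsto x^r$ with $r^2=q$, so $r\equiv3\pmod4$. This proves necessity.

Conversely, there are near-fields of orders $5^2$ and $29^2$ with multiplicative groups $\SL_2(3)$ and $\SL_2(5)\times\ZZ_7$. For $r\equiv3\pmod4$, take the Dickson near-field of order $r^2$. Here $R$ consists of the maps $x\mapsto ax$ with $a$ a nonzero square in $\bbF_{r^2}$ and the maps $x\mapsto ax^r$ with $a$ a nonsquare. A map of the second kind with $a$ of $2$-power order is a $2$-element that inverts the scalars of order $4$ in $R$. Hence (1) holds.
\end{proof}

\begin{lemma}
There is an admissible pair of order $q=2^d$ if and only if $d\ge8$ and $2^d-1$ is composite.
\end{lemma}

\begin{proof}
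We have $d\ge3$. First let $F$ be a field, and let $w$ be the number of primes dividing $q-1$. The automorphisms $\s$ of $F^\times$ with $\s^2=1$ correspond to the factorizations $q-1=ab$ with $\gcd(a,b)=1$, where $\s$ centralizes $\ZZ_a$ and inverts $\ZZ_b$. Condition (2) means that $b\equiv1\pmod4$. Since $ab\equiv3\pmod4$, it holds for $2^{w-1}$ factorizations. From these we must discard the identity and, if $d$ is even, the field automorphism of order $2$. So the number of admissible $\s$ is $2^{w-1}-1$ for odd $d$, and $2^{w-1}-2$ for even $d$.

The number $2^d-1$ is never a proper prime power. So for odd $d$, we have $w\ge2$ exactly when $2^d-1$ is composite, and this forces $d\ge9$. For $d\in\{4,6\}$ we have $w=2$. For even $d\ge8$ we have $w\ge3$: apply Zsigmondy's theorem to the exponents $2$, $d/2$ and $d$, and check $d=12$ directly.

It remains to exclude near-fields that are not fields when $q-1$ is a prime, $15$ or $63$. For these $F^\times$ is nonabelian, so $F^\times=\ZZ_7{:}\ZZ_9$. An automorphism $\s$ of order $2$ acts trivially on $F^\times/\Cen_{F^\times}(\ZZ_7)\cong\ZZ_3$, and hence on $F^\times/\ZZ_7$. By coprime action $|\Cen_{F^\times}(\s)|=9$, and (2) fails.
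\end{proof}

This completes the proof of Theorem~\ref{th:2}.

\section{Proof of Theorem~\ref{th:3}}\label{sec6}

Let $(K,E,C)$ be a $2$-transitive amalgam of valency $k$, and let $m=|K|$. As $k(k-1)$ divides $m$, the number $m$ is even and is not a prime power.

\subsection{Necessity}

Suppose that the amalgam belongs to an $(N,2)$-arc-transitive Cayley graph on $H$, where $\A_{m-1}\cong H<N\cong\A_m$. On the $m$ cosets of $H$, the group $N$ acts by even permutations, $K$ is regular, and $C$ is semiregular with $k$ orbits. Lemma~\ref{Parity} gives (i), so $4$ divides $m$. An orbit of $E$ is either regular or a single $C$-orbit. In the latter case we call it \emph{short}. A point of a short orbit is fixed by an involution $t\in E\setminus C$, which acts on the orbit as it acts on $C$ by conjugation.

If $k\equiv2\pmod4$, then $|C|$ is even. If $E$ had cyclic Sylow $2$-subgroups, all its involutions would lie in $C$, and $E$ would be semiregular with $k/2$ orbits. This contradicts Lemma~\ref{Parity}, so (ii) holds.

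If $k$ is odd, then $C$ contains a Sylow $2$-subgroup of $K$. So $C$ is even on each of its orbits, and $E$ is even on each of its regular orbits. The number of short orbits is odd, so $E$ must be even on one of them. There $t$ is a product of $(|C|-|\Cen_C(t)|)/2$ transpositions. This gives (iii).

\subsection{Gluings}

From now on, assume (i)--(iii), and let $k$ be large. All estimates are uniform in the amalgam. Fix $t\in E\setminus C$, chosen as in (iii) if $k$ is odd. Let $K$ act on the set $\Ome=K$ by right multiplication. The $C$-orbits form the set $I$ of left cosets $xC$. The group $K$ also acts on $I$ by left multiplication, with kernel $K^{[1]}$, say.

A \emph{gluing} is a permutation $g$ of $\Ome$ obtained as follows. If $k$ is odd, put $c^g=c^t$ for $c\in C$. Divide the remaining cosets (all cosets, if $k$ is even) into pairs. For each pair choose representatives $x$ and $y$, and put
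\[
(xc)^g=yc^t,\qquad(yc)^g=xt^2c^t\qquad(c\in C).
\]
Then for all $x\in K$ and $c\in C$,
\begin{equation}\label{Eq2}
(xc)^g=x^gc^t,\qquad x^{g^2}=xt^2.
\end{equation}
So $t\mapsto g$ extends the action of $C$ on $\Ome$ to an action of $E$. This action has $\lfloor k/2\rfloor$ regular orbits, and one short orbit if $k$ is odd. By (i)--(iii) and Lemma~\ref{Parity},
\[
X:=\l K,g\r\le\Alt(\Ome).
\]
Each pairing gives $|C|^{\lfloor k/2\rfloor}$ gluings. As $m\le2|C|^2$, the number of gluings is at least $m^{(1/4-o(1))k}$. We shall prove the following.

\begin{proposition}\label{Random}
For a uniformly random gluing, $X=\Alt(\Ome)$ with probability tending to $1$ as $k\to\infty$.
\end{proposition}

Let $X_1$ be the stabilizer of the point $1\in\Ome$. For $a,x\in K$, put
\[
a_x=(ax)^g(x^g)^{-1},
\]
and call $a_x$ a \emph{successor} of $a$. The map $a\mapsto a_x$ is an element of $X_1$, so every $X_1$-invariant set is closed under taking successors. By \eqref{Eq2}, $a_x$ depends only on $a$ and $xC$, and
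\begin{equation}\label{Eq3}
a_x=x^g\,(x^{-1}ax)^t\,(x^g)^{-1}\qquad\text{if }axC=xC.
\end{equation}

\begin{lemma}\label{Kernel}
No $X_1$-orbit other than $\{1\}$ is contained in $K^{[1]}$.
\end{lemma}

\begin{proof}
If an orbit lies in $K^{[1]}$, then by \eqref{Eq3} the set of $K$-conjugates of its elements is invariant under $t$. This set generates a subgroup of $C$ that is normal in both $K$ and $E$, and is therefore trivial.
\end{proof}

We say that the amalgam has \emph{alternating type} if $K$ induces $\A_k$ or $\Sy_k$ on $I$. Call an element of $K$ \emph{large} if it moves at least $k/20$ cosets. If the type is not alternating, then $\log m=O(\log^2k)$ by \eqref{Eq1}, and every element outside $K^{[1]}$ is large by Lemma~\ref{Bochert}(a).

\begin{lemma}\label{AltType}
For an amalgam of alternating type, the following hold:
\begin{enumerate}[\rm (a)]
\item $K^{[1]}\cap(K^{[1]})^t=1$, and $K$ has a subgroup $U\cong\A_k$ acting faithfully on $I$;
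\item four uniformly random elements generate $K$ with probability at least $3/4$;
\item $E$ has at most $2^{2k+3}$ conjugacy classes;
\item $K$ has $2^{O(k^2)}$ subgroups, and $m$ is not an $\ell$th power for any $\ell\ge3$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{TWthm}, $K^{[1]}\cap(K^{[1]})^t=1$, and so $K^{[1]}$ is $1$, $\A_{k-1}$ or $\Sy_{k-1}$. If $K^{[1]}\ne1$, the actions on $I$ and on $K^{[1]}$ embed $K$ in $\Sy_k\times\Sy_{k-1}$. Hence either $\A_k\le K\le\Sy_k$, or $\A_k\times\A_{k-1}\le K\le\Sy_k\times\Sy_{k-1}$. This gives (a).

By Dixon's theorem \cite{Dixon}, four random elements generate a subgroup containing $K'$ with probability $1-o(1)$. They generate $K/K'$ with probability at least $(15/16)(7/8)$, so (b) holds. The group $C'$ is $\A_{k-1}$ or $\A_{k-1}^2$ and has index at most $8$ in $E$. Since $\A_{k-1}$ has at most $2^k$ classes, (c) follows. Finally, $\Sy_{2k}$ has $2^{O(k^2)}$ subgroups by Pyber \cite{Pyber}, and a prime in $(k/2,k]$ divides $m$ exactly once or twice.
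\end{proof}

Let $d$ be the least number of generators of $K$. Then $d\le4$ for alternating type, and $d\le\log m=O(\log^2k)$ otherwise.

\subsection{Two probability estimates}

We reveal a random gluing one pair of cosets at a time. For odd $k$, the coset $C$ is revealed from the start. If $xC$ is unrevealed, then $x^g$ is uniformly distributed on the union of the other unrevealed cosets.

\begin{lemma}\label{Weak}
There is an absolute constant $\varepsilon>0$ such that, for every large $a\in K$, the following hold, also after conditioning on at most three revealed pairs.
\begin{enumerate}[\rm (a)]
\item If $S\subseteq K$ and $|S|\le m/2$, then all successors of $a$ lie in $S$ with probability at most $2^{-\varepsilon k}$.
\item For alternating type, the successors of $a$ fail to generate $K$ with probability at most $2^{-\varepsilon k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We perform $\lfloor k/1000\rfloor$ rounds, each revealing at most two pairs. Thus fewer than $k/200$ cosets are ever revealed. In each round, choose $x$ such that $xC$ and $axC$ are distinct and unrevealed, which is possible because $a$ is large. Reveal $(ax)^g$. With probability at least $1-2/k$ the coset $xC$ is still unrevealed. In that case reveal $x^g$, which is uniform on a set of at least $0.99m$ elements.

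So, given the earlier rounds, the distribution of $a_x$ is within total variation distance $1/50$ of the uniform distribution on $K$. Hence each round produces a successor outside $S$ with conditional probability at least $0.48$. For alternating type, Lemma~\ref{AltType}(b) shows that each block of four rounds produces a generating set with conditional probability at least $3/4-4/50$.
\end{proof}

\begin{lemma}\label{Strong}
Assume alternating type. Let $S\subseteq K$ with $|S|\le k^{-k/3}m$, and let $a\in K$ move exactly $r\ge1$ cosets. The probability that $a_x\in S$ for every coset $xC$ moved by $a$ is at most $k^{-k\lceil r/4\rceil/7}$.
\end{lemma}

\begin{proof}
Condition on the pairing, and reveal the values of $g$ on the pairs in a fixed order. These values are independent, and $x^g$ is uniform on the coset paired with $xC$. The event $a_x\in S$ is decided as soon as both $xC$ and $axC$ are revealed. Each pair decides at most four of the $r$ events, so at least $\lceil r/4\rceil$ pairs decide one. It suffices to show that such an event has probability at most $k^{-k/7}$, given the earlier pairs.

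If $xC$ and $axC$ are not paired with each other, then $a_x$ is uniform on a set of $|C|$ elements. The probability is then at most $|S|/|C|\le k^{1-k/3}$.

If they are paired, write $ax=x^gc$, where $c$ is uniform in $C$. By \eqref{Eq2},
\[
a_x=xt^2c^t\cdot cx^{-1}a^{-1}=x(tc)^2x^{-1}a^{-1}.
\]
Let $\nu(b)$ be the number of square roots of $b$ in $E$. By the Frobenius--Schur formula, $\nu$ is a combination of the irreducible characters of $E$ with coefficients $0$ and $\pm1$. So $\sum_b\nu(b)^2\le2^{2k+3}|E|$ by Lemma~\ref{AltType}(c). By the Cauchy--Schwarz inequality, the probability is at most
\[
\frac{\big(2^{2k+3}|E||S|\big)^{1/2}}{|C|}\le2^{k+2}k^{1/2-k/6}\le k^{-k/7}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{Random}}

Suppose that $X\ne\Alt(\Ome)$. Since $m$ is not a prime power, the O'Nan--Scott theorem \cite[Theorem~4.1A]{DM} leaves two possibilities:
\begin{enumerate}[\rm (I)]
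\item $X$ is primitive and almost simple, or lies in a diagonal group $T^\ell.(\Out(T)\times\Sy_\ell)$ of degree $m=|T|^{\ell-1}$, with $T$ nonabelian simple;
\item $X$ is imprimitive, or preserves a product structure $\Ome=\Delta^\ell$ with $\ell\ge2$ and $|\Delta|\ge5$.
\end{enumerate}

\begin{lemma}
The probability that $X\ne\Alt(\Ome)$ and {\rm(I)} holds is $o(1)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{Regular}(b), such an $X$ is conjugate in $\Sym(\Ome)$ to a subgroup of one of $m^{O(1)}$ groups $Y$, each of order $m^{O(\log m)}$. For alternating type, $K$ is nonsolvable and $\ell\le3$ by Lemma~\ref{AltType}(d), so we may take $|Y|=O(m^3)$.

Fix $Y$. A permutation conjugating the regular group $K$ into $Y$ is determined by the induced homomorphism $K\to Y$ and the image of one point. So there are at most $m|Y|^d$ such permutations, and at most $m|Y|^{d+1}$ gluings for which $X$ is conjugate to a subgroup of $Y$. For both types, the total over all $Y$ is $m^{o(k)}$.
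\end{proof}

Let $\calF$ be the family of the following subsets of $\Ome$: the sets $D\setminus\{1\}$ for subgroups $1<D<K$, and, for each $K$-invariant product structure as in (II), the set of points that differ from $1$ in exactly one coordinate. The family does not depend on $g$, and its members have size at most $m/2$. A block of $X$ containing $1$ is a subgroup of $K$. So (II) implies that some member of $\calF$ is $X_1$-invariant.

To bound $|\calF|$, note that a member of the second kind, together with $1$, is a union of $\ell$ lines parallel to the coordinate axes. Let $\Lambda$ be such a line. The subgroup of $K$ preserving the direction of $\Lambda$ has index at most $\ell$, and so has at most $\ell$ orbits on $\Ome$. Two points of $\Lambda$ in the same orbit lie in one orbit of the stabilizer of $\Lambda$ in $K$. Thus $\Lambda$ is a union of at most $\ell$ left cosets of a subgroup. If $K$ has $u$ subgroups, we obtain
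\begin{equation}\label{Eq4}
|\calF|\le u+\sum_\ell(um^\ell)^\ell,
\end{equation}
where the sum is over those $\ell\ge2$ for which $m$ is an $\ell$th power.

\begin{lemma}
With probability $1-o(1)$, no member of $\calF$ is $X_1$-invariant.
\end{lemma}

\begin{proof}
First suppose that the type is not alternating. Since $u\le m^{\log m}$ and $\ell\le\log m$, \eqref{Eq4} gives $\log|\calF|=O(\log^3m)=o(k)$. By Lemma~\ref{Kernel}, an invariant member contains an element outside $K^{[1]}$, and this element is large. By Lemma~\ref{Weak}(a), the probability that some member is invariant is at most $2^{-\varepsilon k}|\calF|=o(1)$.

Now assume alternating type. By \eqref{Eq4} and Lemma~\ref{AltType}(d), $|\calF|=2^{O(k^2)}$. At most $k^{k/20+1}$ permutations of $I$ move fewer than $k/20$ cosets. So the set $S_0$ of elements of $K$ that are not large satisfies $|S_0|\le2mk^{k/20+1}/k!\le k^{-k/3}m$.

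\underline{Step 1}: With probability $1-o(1)$, every $X_1$-orbit other than $\{1\}$ contains a large element.

Suppose that such an orbit lies in $S_0$. By Lemma~\ref{Kernel} it contains some $a\notin K^{[1]}$. Then $a$ fixes a coset $xC$, where $x$ is taken from a fixed transversal. Put $c=x^{-1}ax\in C$. By \eqref{Eq3}, both $c$ and $c^t$ lie in $S_0$. By Lemma~\ref{AltType}(a), $c$ is determined by the permutations that $c$ and $c^t$ induce on $I$. So $a$ belongs to a set of at most $k^{k/10+3}$ elements that does not depend on $g$. For each of these, Lemma~\ref{Strong} bounds the probability that all its successors lie in $S_0$ by $k^{-k/7}$. The union bound completes the step.

\underline{Step 2}: With probability $1-o(1)$, no $S\in\calF$ with $|S|\le k^{-k/3}m$ is invariant.

By Step 1, we need only consider sets $S$ that contain a large element. By Lemma~\ref{Strong}, each of them is invariant with probability at most $k^{-k^2/560}$, and $|\calF|\,k^{-k^2/560}=o(1)$.

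\underline{Step 3}: With probability $1-o(1)$, no $S\in\calF$ with $|S|>k^{-k/3}m$ is invariant.

The members of the second kind have $\ell=2$ and size less than $2\sqrt m\le k^{-k/3}m$. So $S=D\setminus\{1\}$ for a proper subgroup $D$ of index less than $k^{k/3}$. By Lemma~\ref{Bochert}(b), $D$ contains a $3$-cycle of the group $U$ in Lemma~\ref{AltType}(a). It is therefore enough to show that, with probability $1-o(1)$, the $X_1$-orbit of each of the fewer than $k^3$ such $3$-cycles generates $K$.

Fix one of them, and reveal the pairs containing the three cosets that it moves. By Lemma~\ref{Strong}, one of the three resulting successors is large with probability at least $1-k^{-k/7}$. By Lemma~\ref{Weak}(b), the successors of this large element then generate $K$ with conditional probability at least $1-2^{-\varepsilon k}$. Since $k^3(k^{-k/7}+2^{-\varepsilon k})=o(1)$, the proof is complete.
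\end{proof}

The last two lemmas prove Proposition~\ref{Random}.

\subsection{Completion of the proof}

Let $g$ be a gluing with $X=\Alt(\Ome)$, and let $\Ga=\Cos(X,K,g)$. The element $g$ normalizes the maximal subgroup $C$ of $K$ but does not normalize $K$, so $K\cap K^g=C$. Thus $\Ga$ is connected and $(X,2)$-arc-transitive, and its amalgam is $(K,\l C,g\r,C)\cong(K,E,C)$. As $K$ is regular on $\Ome$, the group $X_1\cong\A_{m-1}$ is regular on the vertices of $\Ga$.

It remains to count isomorphism classes. By Theorem~\ref{th:1}, $X$ is normal in $\Aut(\Ga)$, with index at most $|\Aut(K)|\le m^d<|X|$. So it is the only normal subgroup isomorphic to $\A_m$. Suppose that another such gluing $g'$ gives an isomorphic graph. We may choose an isomorphism taking the arc $(K,Kg)$ to $(K,Kg')$. It induces on $X$ conjugation by an element $h$ of the holomorph of $K$, and $g'\in Cg^h$. So each isomorphism class comes from at most $m^{d+2}=m^{o(k)}$ gluings. By Proposition~\ref{Random}, there are at least $m^{(1/4-o(1))k}\ge m^{k/5}$ classes. This proves Theorem~\ref{th:3}. \qed

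\begin{proof}[Proof of Corollary~$\ref{Cor2}$]
A connected Cayley graph on $H\cong\A_n$ that is $2$-arc-transitive has valency at least $3$, since $H$ is neither cyclic nor dihedral. If it is normal, the stabilizer of a $2$-arc $(x,1,y)$ consists of automorphisms of $H$. It then fixes the distinct neighbors $xy$ and $y^2$ of $y$, so the graph is not $3$-arc-transitive. The graphs in Theorem~\ref{th:1}(c) are not $3$-arc-transitive, and by Theorem~\ref{th:2}(a) neither are those in Theorem~\ref{th:1}(b). This proves the first statement.

The largest $s$ for which a group is $s$-arc-transitive on a connected graph depends only on the amalgam. We apply Theorem~\ref{th:3} to the amalgams of the full automorphism groups of the following graphs, in each of which $K$ is nonsolvable, so that (i) holds. For $s=2$ and $3$, take $\K_{k+1}$ and $\K_{k,k}$ with $k$ a large multiple of $4$. For $s=4$ and $7$, take the incidence graphs of the Desarguesian plane and the split Cayley hexagon over $\bbF_{3^f}$, with $f$ large and odd; here again $4$ divides $k=3^f+1$. For $s=5$, take the incidence graph of the symplectic quadrangle over $\bbF_{2^f}$, with $f$ large and odd. A polarity $t$ reverses an edge, and $\Cen_C(t)$ contains a Sylow $2$-subgroup of the Suzuki group $\mathrm{Sz}(2^f)$, so (iii) holds.
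\end{proof}

\end{document}
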